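\documentclass[12pt,a4paper]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3.0cm,bottom=3.0cm,includeheadfoot]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Positive monotone GKM$_3$ spaces via the Hodge index theorem]{Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces via the Hodge index theorem}
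\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konstantis, Sabatini and Zoller proved that compact positive monotone Hamiltonian GKM$_3$ spaces of given dimension and Euler characteristic lie in finitely many complex cobordism classes. They also bounded the Chern numbers and, for combinatorially maximal actions, the moment map image. We give a short proof of these three theorems, with smaller constants. The Hodge index theorem on the invariant toric surfaces identifies the maximal extension of the GKM graph with the kernel of one square matrix, built from the unlabeled graph and the areas of the invariant spheres. In dimension $2n$ these areas average at most $n+1$. Finiteness then follows from localization, and the bounds follow from Cramer's rule.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Koll\'ar, Miyaoka and Mori \cite{KMM}, the Fano manifolds of a given dimension form a bounded family. In particular their Chern numbers take finitely many values. The symplectic counterpart of the Fano condition is the following.

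\begin{defn}
A compact symplectic manifold $(M,\omega)$ is \textbf{positive monotone} if $[\omega]$ equals the first Chern class $c_1$ of a compatible almost complex structure.
\end{defn}

This condition alone does not bound the Chern numbers, as a construction of Fine and Panov shows (see \cite{FP} and \cite[Section 1]{KSZ}). Konstantis, Sabatini and Zoller \cite{KSZ} showed that it does, in each dimension, if one fixes the Euler characteristic and assumes that $M$ carries a Hamiltonian torus action of type GKM$_3$. The purpose of this paper is to give a simpler proof of their three main theorems. It rests on two facts about the symplectic areas of the invariant $2$-spheres, each obtained by summing a textbook statement over the invariant toric surfaces in $M$.
\begin{itemize}[leftmargin=*]
\item[-] By \emph{Noether's formula}, the average area is at most $n+1$, where $\dim M=2n$.
\item[-] By the \emph{Hodge index theorem}, the areas and the graph formed by the spheres determine all the linear relations that the invariant surfaces impose on the isotropy weights.
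\end{itemize}

\subsection{Driving questions}

A \textbf{compact Hamiltonian $T$-space} $(M,\omega,\mu)$ is a compact connected symplectic manifold with an effective Hamiltonian action of a torus $T$ and a moment map $\mu\colon M\to\mft^*$. It is \textbf{GKM$_3$} if, at each fixed point, any three or fewer of the isotropy weights (listed with multiplicity) are linearly independent. This is the definition of Guillemin and Zara \cite{GZ}. It is equivalent to the description by toric skeleta used in \cite{KSZ}.

Fix $n$ and $\chi$, and consider the compact positive monotone Hamiltonian GKM$_3$ spaces of dimension $2n$ and Euler characteristic $\chi$. The questions answered in \cite{KSZ} are these.
\begin{itemize}
\item[(A)] Do these spaces represent only finitely many complex cobordism classes?
\item[(B)] How large can $\mu(M)$ be, in the best basis of the weight lattice?
\item[(C)] How large can the Chern numbers be?
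\end{itemize}

\subsection{Results}

Let $\Gamma$ be the $n$-valent graph whose vertices are the fixed points and whose edges are the invariant spheres $S^2_e$. The \emph{magnitude} of an edge is the positive integer $m(e)=c_1[S^2_e]=\int_{S^2_e}\omega$. The isotropy weights label the edges of $\Gamma$. The largest labeling that obeys the same linear relations along the edges is Kuroki's \emph{maximal extension} \cite{Ku}, and the action is \emph{combinatorially maximal} if its own labeling is already this one (see Section \ref{sec:max}).

\begin{thm}[see Proposition \ref{prop:sum} and Theorem \ref{thm:kernel}]\label{thm:key}
For a compact positive monotone Hamiltonian GKM$_3$ space of dimension $2n$, the average magnitude is at most $n+1$, and the pair $(\Gamma,m)$ determines the maximal extension.
\end{thm}

From this we deduce the three main theorems of \cite{KSZ}, in the following form.

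\begin{maintheorem}[\textbf{Finiteness}, see Section \ref{sec:cob}]\label{thmA}
Fix $n,\chi\in\NN$. The compact positive monotone symplectic $2n$-manifolds with Euler characteristic $\chi$ that carry a Hamiltonian GKM$_3$ action represent only finitely many complex cobordism classes.
\end{maintheorem}

The equivariant version, and the finiteness of combinatorially maximal GKM graphs, are in Corollary \ref{cor:equiv}. Next, identify the weight lattice with $\ZZ^r$ and let $d_\mu$ be the diameter of $\mu(M)\subset\RR^r$ in the norm $\|\cdot\|_\infty$.

\begin{maintheorem}[\textbf{Boundedness of the moment map}, see Section \ref{sec:box}]\label{thmB}
If a compact positive monotone Hamiltonian GKM$_3$ space of dimension $2n$ and Euler characteristic $\chi$ is combinatorially maximal, then after applying an element of $\GL(r,\ZZ)$ to $\mft^*$ we have
\[
d_\mu\leq n^2\chi\,(3n)^{n\chi/2}.
\]
\end{maintheorem}

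\begin{maintheorem}[\textbf{Bounds on the Chern numbers}, see Section \ref{sec:chern}]\label{thmC}
For every compact positive monotone Hamiltonian GKM$_3$ space of dimension $2n$ and Euler characteristic $\chi$, and every partition $n=i_1+\dots+i_s$,
\[
|c_{i_1}\cdots c_{i_s}[M]|\;\leq\;\chi\,(3n)^{n^2\chi}\prod_{j=1}^s\binom{n}{i_j}\;\leq\;(6n^2)^{n^2\chi}.
\]
In particular $\int_M\omega^n\leq\chi\, n^n(3n)^{n^2\chi}$.
\end{maintheorem}

\begin{rem}
These bounds imply those of \cite{KSZ}, whose constants are explicit for $n\geq3$. There the diameter is bounded by $\frac14n^2(n+3)\chi\,(n^4\chi/2)^{n\chi}$. The Chern numbers are bounded by $\chi\,(nK(K+1)^{n-1})^n\prod_j\binom{n}{i_j}$, where $K=K(n,\chi)$ is larger than $(3n)^{n\chi}$, and hence by $P(n,\chi)^{n^3\chi}$ for a polynomial $P$.
\end{rem}

The proof in \cite{KSZ} starts from a formula for the sum of the magnitudes that comes from the rigidity of the Hirzebruch genus \cite{GS,GHS}. It bounds the line Chern numbers (recalled in Section \ref{sec:faces}) from both sides by convexity, and compares graphs and equivariant Chern numbers up to virtual equivalence. The quantitative statements then use the Bombieri--Vaaler form of Siegel's lemma and Korkine--Zolotarev bases. None of these steps is needed here. We keep from \cite{KSZ} the use of the toric $2$-skeleton, and the idea of evaluating the localization formula on a short generic element of the maximal extension.

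The matrix of Theorem \ref{thm:kernel}, and the fact that the weights lie in its kernel, are due to Godinho and Sabatini \cite{GS}. Charton and Kessler \cite[Section 5]{CK} used this kernel in their classification in dimension six. What we add is that for GKM$_3$ spaces the kernel is \emph{exactly} the maximal extension. In the toric case this can also be read off from a theorem of Izmestiev \cite{Iz} (see Remark \ref{rem:laplace}). Proposition \ref{prop:sum} adapts a computation for polytopes by Godinho, von Heymann and Sabatini \cite[Section 2]{GHS}, and Lemma \ref{lem:loc} is a case of a theorem of Guillemin and Zara \cite[Theorem 2.2]{GZ}; we prove both. Other constraints on magnitudes were recently obtained by Holmes \cite{Ho} using Gromov--Witten theory. We do not use them.

\section{Preliminaries}

From now on $(M,\omega,\mu)$ is a compact positive monotone Hamiltonian GKM$_3$ space of dimension $2n\geq2$ and Euler characteristic $\chi$. This section fixes notation and recalls standard facts.

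\subsection{GKM theory}

See \cite{GKM,GZ} for background. The vertex set of $\Gamma$ is $V=M^T$, and $|V|=\chi$. Let $E$ be the set of directed edges. An edge $e\in E$ runs from $i(e)$ to $t(e)$, its reverse is $\bar e$, and $E_p$ is the set of the $n$ edges starting at $p$. We choose one direction for each edge and call the resulting set $E^+$. It has
\[
N:=n\chi/2
\]
elements. The weight of $T$ on $T_{i(e)}S^2_e$ is $\alpha(e)\in\ZZ^r\subset\mft^*$, and $\alpha(\bar e)=-\alpha(e)$.

The equivariant symplectic class and the equivariant first Chern class both extend $[\omega]=c_1$, so they differ by a constant. After translating $\mu$, this gives the usual weight sum formula
\begin{equation}\label{eq:weightsum}
\mu(p)=-\sum_{e\in E_p}\alpha(e)\qquad\text{for all }p\in V.
\end{equation}

\subsection{The toric 2-skeleton}\label{sec:faces}

Let $e\neq f$ be edges in $E_p$, and consider the subtorus with Lie algebra $\ker\alpha(e)\cap\ker\alpha(f)$. Let $F$ be the component through $p$ of its fixed point set. No other weight at $p$ lies in the span of $\alpha(e)$ and $\alpha(f)$, so $F$ is a symplectic $4$-manifold, on which a two-dimensional quotient of $T$ acts effectively. By Delzant's theorem \cite{De}, $F$ is a smooth projective toric surface with K\"ahler form $\omega|_F$. We call it a \emph{face}. The $n-1$ faces containing $e$ correspond bijectively to the edges in $E_p\setminus\{e\}$.

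The edges in a face $F$ form a cycle of length $k_F\geq3$. We fix a direction of this cycle and list its directed edges as $e_j$, with $j\in\ZZ/k_F$ and $t(e_j)=i(e_{j+1})$. Put $S_j=S^2_{e_j}$ and $a_j=S_j\cdot S_j$, where intersection numbers are taken in $F$. We need three facts about toric surfaces; see \cite[Section 2.5]{Fu} for the first two and \cite[Chapter IV]{BHPV} for the third.
\begin{itemize}
\item[(T1)] $S_j\cdot S_{j+1}=1$, spheres that are not consecutive are disjoint, and
\[
\alpha(e_{j-1})+a_j\alpha(e_j)+\alpha(e_{j+1})=0.
\]
\item[(T2)] (Noether's formula) $\sum_ja_j=12-3k_F$.
\item[(T3)] (Hodge index theorem) If $D\in H_2(F;\RR)$ is nonzero and $\int_D\omega=0$, then $D\cdot D<0$.
\end{itemize}

The faces define the \emph{connection} $\nabla_e\colon E_{i(e)}\to E_{t(e)}$ and the \emph{line Chern numbers} $c_e(f)$. Put $\nabla_ee=\bar e$ and $c_e(e)=2$. For $f\in E_{i(e)}\setminus\{e\}$, let $F$ be the face containing $e$ and $f$. Then $\nabla_ef$ is the edge of $F$ in $E_{t(e)}\setminus\{\bar e\}$, and $c_e(f)$ is the self-intersection of $S^2_e$ in $F$. The map $\nabla_e$ is a bijection, and (T1) says that
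\[
\alpha(f)-\alpha(\nabla_ef)=c_e(f)\,\alpha(e).
\]
By the GKM$_3$ condition these equations characterize $\nabla$ and $c_e(f)$, so our definitions agree with those of \cite{KSZ}. The normal bundle of $S^2_e$ in $M$ is the direct sum of its normal bundles in the faces containing it. Hence
\begin{equation}\label{eq:mag}
m(e)=\sum_{f\in E_{i(e)}}c_e(f).
\end{equation}

\subsection{Maximal extensions}\label{sec:max}

We identify $\RR^N$ with the space of functions $x\colon E\to\RR$ such that $x(\bar e)=-x(e)$, by restricting them to $E^+$. Let $W\subset\RR^N$ be the subspace on which all the linear forms
\[
\delta_{e,f}(x):=x(f)-x(\nabla_ef)-c_e(f)\,x(e)\qquad(e\in E,\ f\in E_{i(e)})
\]
vanish, and put $\Lambda=W\cap\ZZ^N$. The $r$ components of $\alpha$ belong to $\Lambda$.

\begin{defn}[\cite{Ku}, {\cite[Section 4.1]{KSZ}}]
A \textbf{maximal extension} is a labeling $\gamma\colon E\to\ZZ^\ell$ whose components form a $\ZZ$-basis of $\Lambda$. It is unique up to $\GL(\ell,\ZZ)$. The action is \textbf{combinatorially maximal} if $\alpha$ is itself a maximal extension.
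\end{defn}

\section{The magnitudes and the maximal extension}\label{sec:key}

This section proves Theorem \ref{thm:key}.

\begin{prop}\label{prop:sum}
We have $\sum_{e\in E^+}m(e)\leq(n+1)N$.
\end{prop}

\begin{proof}
By \eqref{eq:mag}, $m(e)-2$ is the sum of the self-intersections of $S^2_e$ in the $n-1$ faces containing it. By (T2), and since $k_F\geq3$,
\[
\sum_{e\in E^+}(m(e)-2)=\sum_F(12-3k_F)\leq\sum_Fk_F=(n-1)N.\qedhere
\]
\end{proof}

For $x\in\RR^N$ and $p\in V$ put $u_x(p)=\sum_{f\in E_p}x(f)$. Define $A\colon\RR^N\to\RR^N$ by
\begin{equation}\label{eq:A}
(Ax)(e)=u_x(i(e))-u_x(t(e))-m(e)\,x(e).
\end{equation}
This is an integer matrix that depends only on $(\Gamma,m)$.

\begin{thm}\label{thm:kernel}
We have $W=\ker A$.
\end{thm}

\begin{proof}
Since $\nabla_e$ is a bijection, \eqref{eq:mag} gives
\begin{equation}\label{eq:Asum}
(Ax)(e)=\sum_{f\in E_{i(e)}}\delta_{e,f}(x).
\end{equation}
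Thus $W\subset\ker A$.

For the converse, associate to $x$ and each face $F$ the class
\[
D_F=\sum_jx(e_j)\,[S_j]\in H_2(F;\RR).
\]
By (T1), $D_F\cdot S_j=x(e_{j-1})+a_jx(e_j)+x(e_{j+1})$. Note that $\delta_{e,e}=0$. If $f\neq e$, and $F$ is the face containing $e$ and $f$, then $(e,f)$ is either $(e_j,\bar e_{j-1})$ or $(\bar e_j,e_{j+1})$ for some $j$, and
\begin{equation}\label{eq:delta}
\delta_{e_j,\bar e_{j-1}}(x)=-D_F\cdot S_j,\qquad \delta_{\bar e_j,e_{j+1}}(x)=D_F\cdot S_j.
\end{equation}
In both cases $x(e)\,\delta_{e,f}(x)=-x(e_j)\,D_F\cdot S_j$. Multiply \eqref{eq:Asum} by $x(e)$, sum over $E^+$, and collect the terms face by face. The result is
\begin{equation}\label{eq:bochner}
\sum_{e\in E^+}x(e)\,(Ax)(e)=-\sum_FD_F\cdot D_F.
\end{equation}

Now suppose that $Ax=0$. By monotonicity and \eqref{eq:A}, for every face we have
\[
\int_{D_F}\omega=\sum_jm(e_j)\,x(e_j)=\sum_j\bigl(u_x(i(e_j))-u_x(t(e_j))\bigr)=0,
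\]
because the $e_j$ form a cycle. By (T3), $D_F\cdot D_F\leq0$, with equality only if $D_F=0$. These numbers add up to zero by \eqref{eq:bochner}, so every $D_F$ vanishes. By \eqref{eq:delta}, $x\in W$.
\end{proof}

\begin{rem}\label{rem:laplace}
The map $x\mapsto u_x$ identifies $\ker A$ with the eigenspace, for the eigenvalue $1$, of the graph Laplacian
\[
(\mathcal Lu)(p)=\sum_{e\in E_p}\frac{u(p)-u(t(e))}{m(e)}.
\]
So Theorem \ref{thm:kernel} is a discrete analogue of Matsushima's description of the Killing potentials of a K\"ahler--Einstein Fano manifold as first eigenfunctions, with \eqref{eq:bochner} in the role of Bochner's formula. For a smooth reflexive polytope of dimension $n\geq2$, the matrix $\mathcal L-1$ is a positive multiple of the Colin de Verdi\`ere matrix of Lov\'asz and Izmestiev, whose kernel is computed in \cite{Iz} from the equality case of Minkowski's second inequality. Bochner arguments that sum over the faces of a polytope appear in the work of Shenfeld and van Handel \cite{SvH}. This remark is not used below.
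\end{rem}

\section{Bounds on the moment map image}\label{sec:box}

Put $H=(3n)^N$.

\begin{lemma}\label{lem:basis}
The lattice $\Lambda$ has a basis $\gamma_1,\dots,\gamma_\ell$ with $\|\gamma_j\|_\infty\leq NH$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, the absolute values of the entries in row $e$ of $A$ add up to at most
\[
|m(e)-2|+2(n-1)\leq m(e)+2n-2=:\rho_e,
\]
and $\rho_e\geq1$. So every minor of $A$ has absolute value at most $\prod_{e\in E^+}\rho_e$. The $\rho_e$ have average at most $3n-1$ by Proposition \ref{prop:sum}, so this product is at most $H$.

Choose a nonsingular square submatrix of $A$ of maximal size (the empty one, with determinant $1$, if $A=0$). Cramer's rule gives a basis $v_1,\dots,v_\ell$ of $\ker A=W$, with one vector for each remaining column, whose nonzero entries are minors of $A$ up to sign. Thus $v_j\in\Lambda$ and $\|v_j\|_\infty\leq H$.

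We pass to a $\ZZ$-basis by the usual triangular construction \cite[Chapter I]{Ca}. Let $\Lambda_j=\Lambda\cap\operatorname{span}(v_1,\dots,v_j)$. The coefficients of $v_j$ in the elements of $\Lambda_j$ form a finitely generated subgroup of $\QQ$ containing $1$, so this group has a generator in $(0,1]$. Choose $\gamma_j\in\Lambda_j$ with this coefficient. After subtracting integer multiples of $v_1,\dots,v_{j-1}$, all coefficients of $\gamma_j$ lie in $[0,1]$. Then $\Lambda_j=\Lambda_{j-1}\oplus\ZZ\gamma_j$ and $\|\gamma_j\|_\infty\leq jH\leq NH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By hypothesis the components of $\alpha$ form a basis of $\Lambda$. After applying an element of $\GL(r,\ZZ)$, they are the basis of Lemma \ref{lem:basis}. Then \eqref{eq:weightsum} gives $\|\mu(p)\|_\infty\leq nNH$ at every fixed point. Each linear component of $\mu$ attains its maximum and its minimum at fixed points, so the same bound holds on all of $M$. Hence $d_\mu\leq2nNH=n^2\chi\,(3n)^{n\chi/2}$.
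\end{proof}

\section{Chern numbers and cobordism types}

\subsection{Finiteness of cobordism types}\label{sec:cob}

Fix a partition $I=(i_1,\dots,i_s)$ of $n$. Write $c_I=c_{i_1}\cdots c_{i_s}$ and $\sigma_I=\sigma_{i_1}\cdots\sigma_{i_s}$, where $\sigma_i$ is the $i$-th elementary symmetric polynomial in $n$ variables.

\begin{lemma}\label{lem:loc}
There exist $x\in W$ with $x(e)\neq0$ for all $e\in E$, and every such $x$ satisfies
\begin{equation}\label{eq:loc}
c_I[M]=\sum_{p\in V}\frac{\sigma_I\bigl(x(f):f\in E_p\bigr)}{\prod_{f\in E_p}x(f)}.
\end{equation}
\end{lemma}

\begin{proof}
For generic $\xi\in\mft$, the element $x=\langle\alpha,\xi\rangle$ of $W$ has no zero entry, and for this $x$ equation \eqref{eq:loc} is the Atiyah--Bott--Berline--Vergne localization formula \cite{AB,BV}. It remains to show that the right hand side, which is a homogeneous rational function of degree $0$ on $W$, is constant. For this it suffices to show that it has no poles.

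Regard each $x(f)$ as a linear form on $W$. The forms at a given vertex are nonzero and pairwise linearly independent, since the weights $\alpha(f)$ are. Let $Z\subset W$ be the kernel of one of these forms. The edges whose form vanishes on $Z$ have no vertices in common, and only their endpoints contribute summands that can have a pole along $Z$. Let $e$ be such an edge, from $p$ to $q$. The summands at $p$ and $q$ add up to $(g_p-g_q)/x(e)$, where
\[
g_p=\frac{\sigma_I(x(f):f\in E_p)}{\prod_{f\in E_p\setminus\{e\}}x(f)},\qquad
g_q=\frac{\sigma_I(x(f):f\in E_q)}{\prod_{f\in E_q\setminus\{\bar e\}}x(f)}.
\]
Neither denominator vanishes identically on $Z$. By the definition of $W$, we have $x(\nabla_ef)=x(f)$ on $Z$ for all $f\in E_p$. Hence $g_p=g_q$ on $Z$, and the two poles cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
There are finitely many $n$-valent graphs with $\chi$ vertices. The magnitudes are positive integers with sum at most $(n+1)N$, so there are finitely many pairs $(\Gamma,m)$ up to isomorphism. Such a pair determines $W$ by Theorem \ref{thm:kernel}, and hence all Chern numbers by Lemma \ref{lem:loc}. The Chern numbers determine the complex cobordism class \cite{Mi}.
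\end{proof}

\begin{cor}\label{cor:equiv}
Fix $n$ and $\chi$. Only finitely many collections of line Chern numbers occur. The combinatorially maximal spaces have finitely many GKM graphs $(\Gamma,\alpha)$ up to graph isomorphism and $\GL(r,\ZZ)$, and finitely many equivariant complex cobordism classes up to automorphisms of $T$.
\end{cor}

\begin{proof}
Given $e$, some vector $\gamma_j$ of Lemma \ref{lem:basis} has $\gamma_j(e)\neq0$, and then $\delta_{e,f}(\gamma_j)=0$ gives $|c_e(f)|\leq2NH$. In the combinatorially maximal case $(\Gamma,m)$ determines $\alpha$ up to $\GL(r,\ZZ)$. By localization, $\alpha$ determines the equivariant Chern numbers. For torus actions with isolated fixed points these determine the equivariant complex cobordism class \cite[Theorem H.4]{GGK}.
\end{proof}

The explicit estimates for line Chern numbers in \cite[Section 3]{KSZ} are much sharper than $2NH$. We have no need of them and do not reprove them.

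\subsection{Bounds on the Chern numbers}\label{sec:chern}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\gamma_1,\dots,\gamma_\ell$ be as in Lemma \ref{lem:basis}. They span $W$, so by Lemma \ref{lem:loc} the polynomial
\[
\prod_{e\in E^+}\bigl(t_1\gamma_1(e)+\dots+t_\ell\gamma_\ell(e)\bigr)
\]
is nonzero. It has degree $N$, so it is nonzero at some $t\in\{0,\dots,N\}^\ell$. The integer vector $x=\sum_jt_j\gamma_j\in W$ then satisfies
\[
1\leq|x(e)|\leq N^3H\leq H^2\qquad\text{for all }e\in E,
\]
where we used $\ell\leq N$ and $N^3\leq3^N\leq H$. For this $x$, each of the $\chi$ summands in \eqref{eq:loc} has absolute value at most $H^{2n}\prod_j\binom{n}{i_j}$. Since $H^{2n}=(3n)^{n^2\chi}$, this is the first inequality of the theorem. The second follows from $\prod_j\binom{n}{i_j}\leq n^n$ and $\chi\leq2^\chi$.
\end{proof}

\begin{rem}
Theorems \ref{thm:key}, \ref{thmA} and \ref{thmC} (apart from the bound on $\int_M\omega^n$) remain true if monotonicity is weakened to $c_1[S^2_e]>0$ for all $e$, which is the positivity condition of \cite{CK}. Indeed, the restriction of $c_1$ to a face is then ample by the toric Kleiman criterion \cite[Theorem 6.3.13]{CLS}, so (T3) holds with $c_1$ in place of $[\omega]$. The rest of the proofs is unchanged.
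\end{rem}

\section{Applications to smooth reflexive polytopes}

A smooth reflexive polytope $\Delta\subset\RR^n$ is the moment map image of a positive monotone toric manifold. The graph of $\Delta$ is $\Gamma$, and $m(e)$ is the lattice length of $e$ \cite[Section 3]{GHS}. As observed in \cite[Section 4.1]{KSZ}, such an action is combinatorially maximal. To see this, note that the equations $\delta_{e,f}=0$ determine an element of $\Lambda$ from its values on a single $E_p$, and that the weights at $p$ form a basis of $\ZZ^n$. So Theorem \ref{thmB} gives the following form of the polytope estimate of \cite{KSZ}.

\begin{cor}
A smooth reflexive $n$-polytope with $v$ vertices is $\GL(n,\ZZ)$-equivalent to one whose diameter in the norm $\|\cdot\|_\infty$ is at most $n^2v\,(3n)^{nv/2}$.
\end{cor}

\section{Open questions}

The argument suggests two questions.
\begin{itemize}
\item[(D)] Does $(\Gamma,m)$ determine the Chern numbers if the weights are only pairwise linearly independent? The faces need not be toric in that case, so the proof of Theorem \ref{thm:kernel} does not apply.
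\item[(E)] It is asked in \cite{KSZ} whether $\chi$ is bounded in terms of $n$. Can the identity \eqref{eq:bochner} be used to prove this for GKM$_3$ spaces?
\end{itemize}

\end{document}
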